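\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ol}{\overline}
\newcommand{\oG}{\overline{\mathcal{G}}}
\newcommand{\oR}{\otimes_R}
\newcommand{\oB}{\otimes_B}
\newcommand{\oo}{\otimes_{R^{\mathrm{op}}}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\gve}{\varepsilon}
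\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\blact}{\blacktriangleright}
\newcommand{\bract}{\blacktriangleleft}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\co}{\mathrm{co}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\title{Purity and the Takeuchi-Schneider equivalence for Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Takeuchi-Schneider equivalence holds for a Hopf algebroid surjection $\cG\to\cH$ with Hopf kernel $B$. If $\cG$ is both left and right Hopf and, for example, flat over its base, it holds if and only if $B\subseteq\cG$ is Hopf-Galois and pure as an inclusion of left $B$-modules. Neither flatness of $\cG$ over $B$ nor flatness of $\cH$ over the base is needed. For arbitrary left coideal subrings the exact condition is effective descent, which remains sufficient if $\cG$ is only right Hopf. This strengthens a theorem of Kowalzig and Weber, and gives a classification of covariant calculi that contains both their Woronowicz and their Hermisson theorem. Examples show that the improvement is strict and that the conditions are independent.
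\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An equivariant vector bundle on a homogeneous space is determined by one fibre together with the action of the stabiliser. In noncommutative geometry this principle becomes the equivalence of Takeuchi and Schneider \cite{Tak,Schn}: if a Hopf algebra $G$ with invertible antipode is faithfully flat over a coideal subalgebra $B$, then $G$-covariant $B$-modules correspond to comodules over $G/GB^+$. Applied to modules of one-forms, it yields Hermisson's classification of covariant differential calculi \cite{Her}, and for $B=G$ that of Woronowicz \cite{Wor}.

Kowalzig and Weber \cite{KW} recently extended this theory from quantum groups to quantum groupoids. They start from a surjection $\pi\colon\cG\to\cH$ of right Hopf algebroids over a ring $R$, with Hopf kernel $B=\cG^{\co\cH}$, and obtain an equivalence
\[
{}^{\cG}_B\cM_B\simeq{}^{\cH}_B\cM,\qquad M\mapsto M/MB^+,
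\]
provided that $B\subseteq\cG$ is Hopf-Galois, ${}_\lact\cG$ is $R$-flat, $\cG_\ract$ is faithfully $R$-flat, and $\cG$ is faithfully flat as a left $B$-module \cite[Thm.~4.19]{KW}. A classification of covariant calculi on $B$ follows. Calculi on $\cG$ itself need a separate proof there, because $\cG$ is in general not a Hopf kernel \cite[Rem.~5.4]{KW}.

Over a field, and for invertible antipodes, the r\^ole of faithful flatness is well understood. It is necessary for the equivalence by a theorem of Masuoka and Wigner \cite{MW}. It holds if $B$ is a direct summand of $G$ as a bimodule, by descent arguments of Chirvasitu \cite{Chi} and Bichon \cite{Bic}. A one-sided splitting is enough if $G/GB^+$ is a quotient Hopf algebra, see \cite{Doi,Schn} and the account in \cite{Sk1}, or under finiteness conditions on $G$ \cite[Thm.~9.3]{Sk3}, but Skryabin showed that it is not enough in general \cite{Sk2}. For Hopf algebroids, related structure theorems have been proven by means of relative injectivity \cite{ABM} or faithful flatness \cite{HS1}, and there are versions for bimonads that rest on Beck's theorem \cite{BLV,AC}. Apart from \cite{KW}, the closest work to ours is that of El Kaoutit, Ghobadi, Saracco, and Vercruysse \cite{EGSV}. They establish the correspondence between coideal subrings and left ideal coideals under a comonadicity hypothesis, and under purity when the Hopf algebroid is commutative.

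Over a base ring, however, faithful flatness is too much to ask. The hypotheses of \cite{KW} force $\cH$ to be flat over $R$, and so exclude a subgroupoid as simple as the equivalence relation given by the fibres of the quotient map $\mathbb{A}^2\to\mathbb{A}^2/{\pm1}$. The purpose of this paper is to find the exact condition.

Our standing assumption is that $\cG$ is \emph{reversible}, meaning that all its left comodules have bijective Galois maps. This holds for every right Hopf algebroid with ${}_\lact\cG$ flat, and for every commutative Hopf algebroid, see \S\ref{sec:comod}. We call $B\subseteq\cG$ \emph{pure} if $Y\to Y\oB\cG$ is injective for all right $B$-modules $Y$, and \emph{of effective descent} if $-\oB\cG$ is comonadic. Faithful flatness implies effective descent, which implies purity, and neither implication can be reversed. Our main result is Theorem~\ref{thm:main}:

\begin{theorem*}
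Let $\pi\colon\cG\to\cH$ be a surjection of left bialgebroids with Hopf kernel $B$, where $\cG$ is reversible and left Hopf. The following are equivalent:
\begin{enumerate}
\item $B$ is a left coideal subring (which is automatic if $\cG_\ract$ is flat), and $M\mapsto M/MB^+$ is an equivalence ${}^{\cG}_B\cM_B\to{}^{\cH}_B\cM$;
\item $B\subseteq\cG$ is Hopf-Galois and pure;
\item $B\subseteq\cG$ is Hopf-Galois and of effective descent.
\end{enumerate}
\end{theorem*}

Being Hopf on both sides is the algebroid counterpart of having an invertible antipode. The implication from (ii) to (iii) is a noncommutative analogue of the theorem of Olivier and Joyal-Tierney that pure extensions of commutative rings are of effective descent \cite{JT,Mes}. The general noncommutative version of that theorem requires purity as \emph{bimodules} \cite{Mes}, which fails already for very simple Hopf kernels.

The main theorem is deduced from a result on arbitrary left coideal subrings, proven in Theorems~\ref{thm:suff} and~\ref{thm:nec}. Its first half needs no left Hopf structure and contains \cite[Thm.~4.19]{KW}.

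\begin{theorem*}
Let $B$ be a left coideal subring of a reversible bialgebroid $\cG$, and put $\oG=\cG/\cG B^+$. If $B\subseteq\cG$ is of effective descent, or if it is pure and $B^+\cG=\cG B^+$, then the Takeuchi functor
\[
{}^{\cG}_A\cM_B\to{}^{\oG}_A\cM
\]
is an equivalence for every left $\cG$-comodule algebra $A$. Conversely, if $\cG$ is also left Hopf and this functor is an equivalence for $A=R$, then $B\subseteq\cG$ is of effective descent.
\end{theorem*}

The new ingredient is Lemma~\ref{lem:key}, by which purity alone allows certain tensor and cotensor products to be interchanged. Since $B=\cG$ is now allowed, one argument classifies calculi both on $\cG$ and on its homogeneous spaces, see Theorem~\ref{thm:calc}:

\begin{theorem*}
Under either sufficient condition above, left $\cG$-covariant first order differential calculi on $B$ correspond bijectively to left ideals $I\subseteq B^+$ of $B$ such that the $\oG$-coaction descends to $B^+/I$.
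\end{theorem*}

Examples are collected in \S\ref{sec:ex}. They include a surjection of noncommutative Hopf algebroids to which the main theorem applies although $B\subseteq\cG$ is neither flat nor pure as bimodules. We also show that neither condition in (ii) implies the other, and that purity does not suffice for general coideal subrings. We do not know whether the left Hopf assumption can be removed from the main theorem.

\subsection*{Notation}
All rings are algebras over a commutative ring $\Bbbk$, and $\otimes$ means $\otimes_\Bbbk$. Lower indices on $\cM$ refer to actions and upper ones to coactions. An object also stands for its identity map, and summation signs in tensor products are omitted.

\section{Hopf algebroids, reversible comodules, and pure extensions}

This section fixes conventions, which follow \cite{KW}, and records the facts on comodules and descent needed later. General background can be found in \cite{Boe}.

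\subsection{Bialgebroids and Hopf algebroids}
Let $(\cG,R,s,t,\Delta,\gve)$ be a left bialgebroid, and write
\[
r\lact g\ract r'=s(r)t(r')g,\qquad r\blact g\bract r'=gt(r)s(r').
\]
Unless a subscript says otherwise, $\cG$ and its quotients carry the action $\ract$ when they stand to the left of $\oR$, and $\lact$ when they stand to the right. Thus $\cG$ is an $R$-coring, and $\Delta$ is a ring map into the Takeuchi product $\cG\times_R\cG$, which consists of the tensors with $gt(r)\oR h=g\oR hs(r)$. The counit satisfies $\gve(gh)=\gve(g\,s\gve(h))=\gve(g\,t\gve(h))$. Hence $\cG^+=\ker\gve$ is a left ideal and $R\cong\cG/\cG^+$ is a left $\cG$-module. As $\gve$ splits $t\colon R\to\cG_\ract$, every left $R$-module $X$ is a natural $\Bbbk$-linear direct summand of $\cG\oR X$.

One calls $\cG$ \emph{right Hopf}, resp.\ \emph{left Hopf}, if the first, resp.\ second, of the maps
\begin{align*}
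\alpha&\colon\cG_\bract\oR\cG\to\cG\oR\cG,& g\oR h&\mapsto g_{(1)}h\oR g_{(2)},\\
\beta&\colon{}_\blact\cG\oo\cG_\ract\to\cG\oR\cG,& g\oo h&\mapsto g_{(1)}\oR g_{(2)}h
\end{align*}
is bijective. In the left Hopf case, $g_+\oo g_-:=\beta^{-1}(g\oR1)$ satisfies \cite[Prop.~3.7]{Scha}
\begin{gather}
g_{+(1)}\oR g_{+(2)}g_-=g\oR1,\qquad g_{(1)+}\oo g_{(1)-}g_{(2)}=g\oo1,\label{S1}\\
g_+\otimes g_{-(1)}\otimes g_{-(2)}=g_{++}\otimes g_-\otimes g_{+-},\qquad g_+\,t\gve(g_-)=g,\label{S2}\\
(gh)_+\oo(gh)_-=g_+h_+\oo h_-g_-,\label{S3}\\
(s(r)t(r'))_+\oo(s(r)t(r'))_-=s(r)\oo s(r').\label{S4}
\end{gather}
The first equation of \eqref{S2} holds in $\cG^{\otimes3}$ modulo the relations
\begin{equation}\label{rel}
xt(r)\otimes y\otimes z=x\otimes y\otimes t(r)z,\qquad x\otimes t(r)y\otimes z=x\otimes y\otimes s(r)z.
\end{equation}

\subsection{Comodules and reversibility}\label{sec:comod}
Let $C$ be an $R$-coring and $(N,\lambda)$ a left $C$-comodule. The counit makes
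\begin{equation}\label{split}
N\xrightarrow{\ \lambda\ }C\oR N\rightrightarrows C\oR C\oR N
\end{equation}
a split equaliser of left $R$-modules, the parallel arrows being $\Delta\oR N$ and $C\oR\lambda$. Consequently, the cotensor product satisfies, for every right $R$-module $X$,
\begin{equation}\label{cofree}
(X\oR C)\bx_CN\cong X\oR N.
\end{equation}

A left $\cG$-comodule $M$, with coaction $\lambda(m)=m_{(-1)}\oR m_{(0)}$, has the \emph{induced} right action $mr=\gve(m_{(-1)}s(r))m_{(0)}$, for which
\begin{equation}\label{tak}
\lambda(rmr')=s(r)m_{(-1)}s(r')\oR m_{(0)},\qquad m_{(-1)}\oR m_{(0)}r=m_{(-1)}t(r)\oR m_{(0)}.
\end{equation}
With this bimodule structure and the codiagonal coaction, $({}^\cG\cM,\oR,R)$ is monoidal. Its monoids are the \emph{left comodule algebras}. For two of them, ${}^\cG_A\cM_B$ denotes the category of $A$-$B$-bimodules in ${}^\cG\cM$, and we drop $A$ if $A=R$. Comodules denoted by $A,B,M,V$ always carry the induced action when they stand to the left of $\oR$. For the comodule $\cG$ this action is $\bract$.

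\begin{definition}
A left bialgebroid $\cG$ is \emph{reversible} if the Galois map
\[
\alpha_M\colon M\oR\cG\to\cG\oR M,\qquad m\oR g\mapsto m_{(-1)}g\oR m_{(0)}
\]
is bijective for every left $\cG$-comodule $M$.
\end{definition}

Comodules with this property were studied in \cite{Che}. They are called Hopf-Galois comodules in \cite{KW,CK} and reversible in \cite{HS2}. Taking $M=\cG$ shows that a reversible bialgebroid is right Hopf.

\begin{lemma}\label{lem:rev}
A right Hopf algebroid is reversible if ${}_\lact\cG$ is flat or if $s(R)$ is central in $\cG$.
\end{lemma}

\begin{proof}
Consider \eqref{split} for $C=\cG$ and $N=M$. By \eqref{tak} it is right $R$-linear for the induced action on $M$ and the action $\bract$ on the first tensor factors. It remains an equaliser after applying $-\oR\cG$: in the first case by flatness, and in the second because the splitting is then right $R$-linear as well. Therefore
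\[
M\oR\cG\cong(\cG_\bract\oR\cG)\bx_\cG M\cong(\cG\oR\cG)\bx_\cG M\cong\cG\oR M,
\]
where $\cG_\bract\oR\cG$ is a right comodule through its first factor, the middle isomorphism is induced by $\alpha$, and the last one is \eqref{cofree}. The composite is $\alpha_M$.
\end{proof}

\begin{remark}
This is the argument of \cite[Lem.~2.9]{KW}, where the conclusion is stated for all right Hopf algebroids. We have not been able to justify the first isomorphism in that generality, and so keep reversibility as a hypothesis. By Lemma~\ref{lem:rev} it follows from the hypotheses of \cite[Thm.~4.19]{KW}.
\end{remark}

\emph{From now on, $\cG$ is reversible.} Put $\tau_M(m)=m_{[+]}\oR m_{[-]}:=\alpha_M^{-1}(1\oR m)$. The map $\alpha_M$ commutes with right multiplication on the factor $\cG$, so $\alpha_M^{-1}(g\oR m)=m_{[+]}\oR m_{[-]}g$. We shall use the following identities, cf.\ \cite{Che} and \cite[\S2.5]{KW}:
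\begin{gather}
m_{[+](-1)}m_{[-]}\oR m_{[+](0)}=1\oR m,\qquad m_{(0)[+]}\oR m_{(0)[-]}m_{(-1)}=m\oR1,\label{M1}\\
\tau_M(rmr')=m_{[+]}\oR t(r')m_{[-]}t(r),\qquad m_{[+]}\gve(m_{[-]}g)=\gve(g)m,\label{M2}\\
\tau_{M\oR V}(m\oR v)=m_{[+]}\oR v_{[+]}\oR v_{[-]}m_{[-]},\label{M3}\\
m_{[+][+]}\oR m_{[+][-]}\oR m_{[-]}=m_{[+]}\oR m_{[-](1)}\oR m_{[-](2)}.\label{M4}
\end{gather}
Indeed, \eqref{M1} says that $\alpha_M^{-1}$ inverts $\alpha_M$. The first equation of \eqref{M2} is checked by applying $\alpha_M$ and using \eqref{tak}, and the second follows from $(\gve\oR M)\alpha_M=M\oR\gve$. Equation \eqref{M3} comes from inverting $\alpha_{M\oR V}=(\alpha_M\oR V)(M\oR\alpha_V)$. Finally, tensoring $\alpha_M$ over $\cG$ with the diagonal left module $\cG\oR\cG$ gives $(\cG\oR\alpha_M)(\alpha_M\oR\cG)$, and evaluating the inverses at $1\oR1\oR m$ gives \eqref{M4}.

An $R$-bilinear map $f\colon M\to M'$ between comodules is colinear exactly if $(\cG\oR f)\alpha_M=\alpha_{M'}(f\oR\cG)$. Passing to inverses, we see that
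\begin{equation}\label{crit}
f\text{ is colinear}\iff\tau_{M'}\circ f=(f\oR\cG)\circ\tau_M.
\end{equation}

\subsection{Pure extensions and effective descent}\label{sec:pure}
A subring $B\subseteq\cG$ is \emph{pure} if $Y\to Y\oB\cG$, $y\mapsto y\oB1$, is injective for every right $B$-module $Y$. Equivalently, the functor $L=-\oB\cG\colon\cM_B\to\cM_\cG$ is faithful, and in this case it reflects isomorphisms. The subring is \emph{of effective descent} if $L$ is comonadic. By Beck's theorem \cite[\S VI.7]{ML}, this means that $B\subseteq\cG$ is pure and that $L$ preserves the equaliser of every pair whose image under $L$ has a split equaliser. This is the case, in particular, if $\cG$ is a faithfully flat left $B$-module. We need two standard properties of purity.

\begin{lemma}\label{lem:pure}
Let $B\subseteq\cG$ be pure.
\begin{enumerate}
\item For every right $B$-module $Y$, the sequence $0\to Y\to Y\oB\cG\xrightarrow{\delta}Y\oB\cG\oB\cG$ is exact, where $\delta(y\oB g)=y\oB g\oB1-y\oB1\oB g$.
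\item If an additive functor $E$ from left $B$-modules to abelian groups preserves filtered colimits, then $E(B)\to E(\cG)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\delta(z)=0$, the class $[z]$ in $Z=(Y\oB\cG)/Y$ satisfies $[z]\oB1=0$ in $Z\oB\cG$. Hence $[z]=0$ by purity.

(ii) Write $\cG/B$ as a filtered colimit of finitely presented left $B$-modules $P_i$, and pull back $0\to B\to\cG\to\cG/B\to0$ to extensions $0\to B\to X_i\to P_i\to0$. These split by purity \cite[Thm.~4.89]{Lam}, and $\cG=\varinjlim X_i$. So $E(B)\to E(\cG)$ is a filtered colimit of split injections.
\end{proof}

\section{Takeuchi-Schneider equivalence for coideal subrings}

We now construct the Takeuchi functors for an arbitrary left coideal subring, show that purity is enough to make them adjoint, and give two criteria for the adjunction to be an equivalence.

\subsection{Coideal subrings and Hopf modules}

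\begin{definition}
A \emph{left coideal subring} of $\cG$ is a subring $B\supseteq s(R)$ with a left comodule algebra structure $b\mapsto b_{(1)}\oR b_{(2)}\in\cG\oR B$ for which $B\to\cG$ is a morphism of comodule algebras. We put $B^+=B\cap\cG^+$ and call $B$ \emph{normal} if $B^+\cG=\cG B^+$.
\end{definition}

Let $B\supseteq s(R)$ be any subring. If $\cG_\ract$ is flat or $B\subseteq\cG$ is pure, then $Y\oR B\to Y\oR\cG$ is injective for $Y=\cG$ and $Y=\cG\oR\cG$. In both cases, $B$ is therefore a left coideal subring as soon as $\Delta(B)\subseteq\cG\oR B$.

Fix a left coideal subring $B$. Then $B^+$ is a left ideal of $B$, not necessarily two-sided, and $B/B^+\cong R$. For $M\in{}^\cG\cM_B$ let
\[
\ol M:=M/MB^+\cong M\oB R,
\]
which is a left $R$-module. Since $\ol{mb}=\ol{m\gve(b)}$, equation \eqref{tak} gives in $\cG\oR\ol M$
\begin{equation}\label{star}
(mb)_{(-1)}\oR\ol{(mb)_{(0)}}=m_{(-1)}\,t\gve(b_{(2)})\,b_{(1)}\oR\ol{m_{(0)}}=m_{(-1)}b\oR\ol{m_{(0)}}.
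\end{equation}
For $b\in B^+$, the right hand side vanishes in $\oG\oR\ol M$. It follows that the left $\cG$-module $\oG=\cG/\cG B^+$ is a quotient coring of $\cG$, and that $\ol M$ is a left $\oG$-comodule. Moreover, $\cG$ is a right $\oG$-comodule by $\rho(g)=g_{(1)}\oR\ol{g_{(2)}}$. For $M=\cG$, equation \eqref{star} says that right multiplication by $b\in B$ is $\oG$-colinear; in particular, $\rho(b)=b\oR\ol1$.

Let $A$ be a left comodule algebra and $N$ a left $A$-module. By \eqref{tak}, $\oG\oR N$ is a left $A$-module via $a(c\oR n)=a_{(-1)}c\oR a_{(0)}n$. We write ${}^{\oG}_A\cM$ for the category of left $A$-modules with an $A$-linear coaction $N\to\oG\oR N$. The first Takeuchi functor is
\[
\Phi_A\colon{}^\cG_A\cM_B\to{}^{\oG}_A\cM,\qquad M\mapsto\ol M.
\]
The following isomorphism goes back to \cite{Tak}; see \cite[Lem.~4.16]{KW} for Hopf kernels in flat Hopf algebroids.

\begin{lemma}\label{lem:zeta}
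For every $M\in{}^\cG\cM_B$, the map
\[
\zeta_M\colon M\oB\cG\to\cG\oR\ol M,\qquad m\oB g\mapsto m_{(-1)}g\oR\ol{m_{(0)}}
\]
is bijective.
\end{lemma}

\begin{proof}
The map is well defined by \eqref{star} and natural in $M$. If $M=V\oR B$ for a comodule $V$, then $M\oB\cG=V\oR\cG$, $\ol M=V$, and $\zeta_M=\alpha_V$ is bijective. In general, we have the exact sequence $M\oR B\oR B\to M\oR B\to M\to0$ of morphisms in ${}^\cG\cM_B$. Its first two terms are of the above form, and both the source and the target of $\zeta$ preserve its exactness.
\end{proof}

In particular, $\chi:=\zeta_\cG\colon\cG\oB\cG\to\cG\oR\oG$ is bijective. It is an isomorphism of right $\oG$-comodules, where the action $\ract$ and the coaction refer to the first factor of the source and to the second factor of the target. Tensoring with a left $R$-module $X$ gives an isomorphism of right $\cG$-modules
\begin{equation}\label{kappa}
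\kappa_X\colon(\cG\oR X)\oB\cG\to\cG\oR\oG\oR X,\qquad(g\oR x)\oB h\mapsto g_{(1)}h\oR\ol{g_{(2)}}\oR x.
\end{equation}

\subsection{Hopf kernels and normality}
Let $\pi\colon\cG\to\cH$ be a surjection of left bialgebroids over $R$, and $\rho_\pi=(\cG\oR\pi)\Delta$. Its \emph{Hopf kernel} is $\cG^{\co\cH}=\{b\in\cG\mid\rho_\pi(b)=b\oR1\}$. For $B=\cG^{\co\cH}$, the extension $B\subseteq\cG$ is \emph{Hopf-Galois} if
\[
\chi_\pi\colon\cG\oB\cG\to\cG\oR\cH,\qquad g\oB h\mapsto g_{(1)}h\oR\pi(g_{(2)})
\]
is bijective. If $\cG_\ract$ is flat, $B$ is a left coideal subring \cite[Lem.~4.10]{KW}. Parts (i) and (ii) of the next lemma are essentially \cite[Lem.~4.3 \& Prop.~4.9]{KW}, and (iii) adapts the familiar argument with the adjoint action.

\begin{lemma}\label{lem:ker}
Let $B=\cG^{\co\cH}$ and $B^+=B\cap\cG^+$.
\begin{enumerate}
\item $B$ is a subring containing $s(R)$ and commuting with $t(R)$, and left multiplication by its elements is right $\cH$-colinear. Moreover, $\pi(b)=s\gve(b)$ for $b\in B$, so that $\gve|_B$ is a ring map.
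\item If $B$ is a left coideal subring, then $B\subseteq\cG$ is Hopf-Galois if and only if the map $p\colon\oG\to\cH$ induced by $\pi$ is bijective.
\item If $\cG$ is left Hopf, then $B^+\cG=\cG B^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\rho_\pi$ is a ring map into $\cG\times_R\cH$. So $B$ is a subring, it contains $s(R)$, and $\rho_\pi(bg)=bg_{(1)}\oR\pi(g_{(2)})$. The Takeuchi condition for $b\oR1$ reads $bt(r)\oR1=b\oR s(r)=t(r)b\oR1$, and applying $\cG\oR\gve$ gives $bt(r)=t(r)b$. Applying $\gve\oR\cH$ to $\rho_\pi(b)=b\oR1$ gives $\pi(b)=s\gve(b)$. As $s$ is injective, $\gve|_B$ is multiplicative.

(ii) We have $\chi_\pi=(\cG\oR p)\chi$ with $\chi$ bijective, and $p$ is a direct summand of $\cG\oR p$.

(iii) By (i), $\ad_g(b):=g_+bg_-$ is well defined for $b\in B$, and the map $x\otimes y\otimes z\mapsto x_{(1)}by\oR\pi(x_{(2)}z)$ respects the relations \eqref{rel}. So \eqref{S2} and \eqref{S1} give
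\begin{align*}
\rho_\pi(\ad_g(b))&=g_{+(1)}bg_{-(1)}\oR\pi(g_{+(2)}g_{-(2)})\\
&=g_{++(1)}bg_-\oR\pi(g_{++(2)}g_{+-})=\ad_g(b)\oR1.
\end{align*}
Thus $\ad_g$ preserves $B$, and hence also $B^+=B\cap\ker\pi$. By \eqref{S3}, $\ad_{gh}=\ad_g\ad_h$.

For $b\in B$, let $\theta_b\colon\cG\oR\cG\to\cG$ be $\beta^{-1}$ followed by $x\oo y\mapsto xby$, that is, $\theta_b(x\oR y)=\ad_x(b)y$. Since $\Delta(g)=\beta(g\oo1)$, we have $gb=\ad_{g_{(1)}}(b)g_{(2)}$. This proves $\cG B^+\subseteq B^+\cG$. The same identity, applied to $\ad_h(b)$, gives
\[
\theta_b(\alpha(g\oR h))=\ad_{g_{(1)}}(\ad_h(b))\,g_{(2)}=g\ad_h(b).
\]
As $\alpha$ is surjective, for $b\in B^+$ the image of $\theta_b$ lies in $\cG B^+$. In particular, $bg=\theta_b(1\oR g)\in\cG B^+$.
\end{proof}

\subsection{Cotensor products for pure coideal subrings}
We return to an arbitrary left coideal subring $B$. For a left $A$-module $X$, the module $\cG\oR X$ is an object of ${}^\cG_A\cM_B$ with coaction $\Delta\oR X$ and actions
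\begin{equation}\label{act}
a(g\oR x)b=a_{(-1)}gb\oR a_{(0)}x.
\end{equation}
For $N\in{}^{\oG}_A\cM$, coassociativity and \eqref{star} show that both terms of
\[
\partial_N:=\rho\oR N-\cG\oR\lambda_N\colon\ \cG\oR N\to\cG\oR(\oG\oR N)
\]
are morphisms in ${}^\cG_A\cM_B$. Its kernel $\Psi(N):=\cG\bx_{\oG}N$ is thus an $A$-$B$-bimodule. Without flatness, it is not even clear that $\Psi(N)$ is a comodule. The next lemma settles this and is also the key to the equivalence.

\begin{lemma}\label{lem:key}
Let $B\subseteq\cG$ be pure. Let $S\subseteq B$ be a subring that commutes with $t(R)$ and whose left multiplications on $\cG$ are right $\oG$-colinear. Then the canonical map
\[
Y\otimes_S(\cG\bx_{\oG}N)\to(Y\otimes_S\cG)\bx_{\oG}N
\]
is bijective for every right $S$-module $Y$ and every left $\oG$-comodule $N$.
\end{lemma}

\begin{proof}
The right $\oG$-comodule structure of $\cG$ commutes with left multiplication by $S$ and with right multiplication by $B$. For a left $B$-module $X$, we may therefore regard $Y\otimes_S\cG\oB X$ as a right $\oG$-comodule through its middle factor, and set
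\[
F(Y,X):=(Y\otimes_S\cG\oB X)\bx_{\oG}N.
\]
In each variable, $F$ is additive and preserves direct sums and filtered colimits. By the assumption on $S$, the colinear isomorphism $\chi$ commutes with left multiplication by $S$ on the first factors. Together with \eqref{cofree} this gives, naturally in $Y$,
\[
F(Y,\cG)\cong(Y\otimes_S\cG\oR\oG)\bx_{\oG}N\cong Y\otimes_S\cG\oR N.
\]
Hence $F(-,\cG)$ is right exact.

Now let $Y_2\to Y_1\to Y_0\to0$ be exact, and for $i=0,1$ let $E_i(X)$ be the homology of the complex
\[
F(Y_2,X)\to F(Y_1,X)\to F(Y_0,X)\to0
\]
at $F(Y_i,X)$. The functors $E_i$ are additive and preserve filtered colimits, and we have just seen that $E_i(\cG)=0$. By Lemma~\ref{lem:pure}\,(ii), $E_i(B)=0$. So $F(-,B)$ is right exact as well.

The map in the statement is the natural map $Y\otimes_SF(S,B)\to F(Y,B)$. It is bijective for free $Y$ and both sides are right exact in $Y$, so it is always bijective.
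\end{proof}

\begin{proposition}\label{prop:adj}
Let $B\subseteq\cG$ be a pure left coideal subring. Then $\Psi$ is a functor ${}^{\oG}_A\cM\to{}^\cG_A\cM_B$, right adjoint to $\Phi_A$, with unit and counit
\[
\eta_M\colon M\to\Psi(\ol M),\ \ m\mapsto m_{(-1)}\oR\ol{m_{(0)}},\qquad
\epsilon_N\colon\ol{\Psi(N)}\to N,\ \ \ol{g\oR n}\mapsto\gve(g)n.
\]
The unit is an isomorphism, so $\Phi_A$ is fully faithful.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:key} applies to $S=s(R)$ and identifies $Y\oR\Psi(N)$ with $\ker(Y\oR\partial_N)$ for every right $R$-module $Y$. Take $Y=\cG$. Since $\partial_N$ is colinear, $\Delta\oR N$ maps $\Psi(N)$ into the submodule $\cG\oR\Psi(N)$ of $\cG\oR\cG\oR N$. The case $Y=\cG\oR\cG$ shows that this coaction is coassociative, and the remaining axioms are inherited in the same way. So $\Psi(N)\in{}^\cG_A\cM_B$, functorially in $N$.

By coassociativity, $\eta_M$ lands in $\Psi(\ol M)$ and is colinear. It is $A$-linear by \eqref{act} and $B$-linear by \eqref{star}. The map $\gve\oR N\colon\cG\oR N\to N$ kills $(\cG\oR N)B^+$, and it is $A$-linear because $\gve(a_{(-1)}g)a_{(0)}=a\gve(g)$. For $g\oR n\in\Psi(N)$, applying $\gve$ to the first factor of $\partial_N(g\oR n)=0$ gives
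\[
\lambda_N(\gve(g)n)=\ol g\oR n=\ol{g_{(1)}}\oR\gve(g_{(2)})n,
\]
so $\epsilon_N$ is colinear. The two triangle identities are counitality for $M$ and for $\cG$.

Finally, $\eta_M(m)=\zeta_M(m\oB1)$. The bijection
\[
\kappa_{\ol M}(\zeta_M\oB\cG)\colon\ m\oB g\oB h\mapsto m_{(-2)}g_{(1)}h\oR\ol{m_{(-1)}g_{(2)}}\oR\ol{m_{(0)}}
\]
satisfies $\kappa_{\ol M}(\zeta_M\oB\cG)\delta=\partial_{\ol M}\zeta_M$, with $\delta$ as in Lemma~\ref{lem:pure}\,(i). Hence $\zeta_M$ maps $\ker\delta\cong M$ bijectively onto $\Psi(\ol M)$.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{thm:suff}
Let $B$ be a left coideal subring of a reversible bialgebroid $\cG$. Assume that
\begin{enumerate}
\item[\textup{(a)}] $B\subseteq\cG$ is of effective descent, or that
\item[\textup{(b)}] $B\subseteq\cG$ is pure and $B$ is normal.
\end{enumerate}
Then, for every left comodule algebra $A$, the functors $\Phi_A$ and $\Psi=\cG\bx_{\oG}-$ are quasi-inverse equivalences between ${}^\cG_A\cM_B$ and ${}^{\oG}_A\cM$.
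\end{theorem}

\begin{proof}
In both cases $B\subseteq\cG$ is pure. By Proposition~\ref{prop:adj}, it remains to show that $\epsilon_N$ is bijective.

(a) This is the usual descent argument. In $\cM_B$, the module $\Psi(N)$ is the equaliser of $\rho\oR N$ and $\cG\oR\lambda_N$. The isomorphisms $\kappa_N$ and $\kappa_{\oG\oR N}$ identify the image of this pair under $-\oB\cG$ with the pair $\cG\oR\Delta\oR N$, $\cG\oR\oG\oR\lambda_N$. By \eqref{split}, the latter has the split equaliser $\cG\oR\lambda_N$ in $\cM_\cG$. By effective descent, the map
\[
\Psi(N)\oB\cG\to\cG\oR N,\qquad(g\oR n)\oB h\mapsto gh\oR n
\]
is therefore an isomorphism of right $\cG$-modules. Applying $-\otimes_\cG R$ turns it into $\epsilon_N$.

(b) The coideal $\cG B^+=B^+\cG$ is a two-sided ideal, so $\oG$ is a quotient bialgebroid of $\cG$. Its Hopf kernel contains $B$ by \eqref{star}. By Lemma~\ref{lem:ker}\,(i), $B^+$ is a two-sided ideal of $B$, and Lemma~\ref{lem:key} applies to $S=B$. Taking $Y=B/B^+$, we obtain
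\[
(B/B^+)\oB\Psi(N)\cong(\cG/B^+\cG)\bx_{\oG}N=\oG\bx_{\oG}N\cong N,
\]
naturally in $N$. Here $B$ acts on $\Psi(N)$ by left multiplication on the factor $\cG$ alone. This is not the action \eqref{act}, but $\Psi(f)$ is linear for it whenever $f$ is a morphism of $\oG$-comodules. Thus, if $\Psi(f)$ is bijective, then so is $f$. Now $\Psi(\epsilon_N)\eta_{\Psi(N)}$ is the identity and $\eta_{\Psi(N)}$ is bijective. Hence $\Psi(\epsilon_N)$ is bijective, and so is $\epsilon_N$.
\end{proof}

\begin{remark}
Under the hypotheses of \cite[Thm.~4.19]{KW}, $\cG$ is reversible by Lemma~\ref{lem:rev}, condition (a) holds by faithful flatness, and $\oG=\cH$ by Lemma~\ref{lem:ker}\,(ii). So that theorem is recovered for $A=B$. Condition (a) also holds trivially for $B=\cG$, where $\oG=R$. This gives the equivalences ${}^\cG\cM_\cG\simeq{}_R\cM$ and ${}^\cG_\cG\cM_\cG\simeq{}_\cG\cM$ of the fundamental theorem, stated in \cite[Thms.~2.13 \& 2.15]{KW} for flat $\cG_\ract$; see also \cite{CK}.
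\end{remark}

\section{Necessary and sufficient conditions}

In this section, the reversible bialgebroid $\cG$ is in addition assumed to be left Hopf. To prove converses of Theorem~\ref{thm:suff}, we evaluate $\Phi_R$ on cofree Hopf modules, as one does over a field in the theorem of Masuoka and Wigner \cite{MW}.

\subsection{Cofree Hopf modules}
For a right $B$-module $Y$, the expression $\cG\oR Y$ has no meaning, since $Y$ has no left $R$-action. The two Hopf structures provide a substitute.

\begin{lemma}\label{lem:T}
Let $B$ be a left coideal subring. The forgetful functor ${}^\cG\cM_B\to\cM_B$ has a faithful right adjoint $T$, and there is a natural isomorphism of left $R$-modules
\[
\ol{T(Y)}\cong Y\oB\cG,
\]
where $r\in R$ acts on the right hand side by right multiplication with $t(r)$.
\end{lemma}

\begin{proof}
\emph{The comodule.} Put $T(Y)=Y\oR\cG$, with left $R$-action and coaction
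\[
r(y\oR g)=y\oR gt(r),\qquad\lambda(y\oR g)=g_-\oR(y\oR g_+).
\]
By \eqref{S3} and \eqref{S4}, $\lambda$ is well defined and left $R$-linear. It is coassociative and counital by \eqref{S2}. As $(t(r)g)_+\oo(t(r)g)_-=g_+\oo g_-s(r)$, the induced right action is
\[
(y\oR g)r=y\oR g_+\,t\gve(g_-s(r))=y\oR t(r)g.
\]
By \eqref{S1}, $\alpha_{T(Y)}$ sends $(y\oR g_{(1)})\oR g_{(2)}$ to $1\oR(y\oR g)$. Hence $\tau_{T(Y)}=Y\oR\Delta$.

\emph{The action.} Compose $Y\oR\alpha_B^{-1}\colon Y\oR\cG\oR B\to Y\oR B\oR\cG$ with the action on $Y$. This gives a map $\mu\colon T(Y)\oR B\to T(Y)$, namely
\[
(y\oR g)b=yb_{[+]}\oR b_{[-]}g.
\]
It is $R$-bilinear by \eqref{M2}, and unital because $\tau_B(1)=1\oR1$. For $M\in{}^\cG\cM_B$, equations \eqref{M3} and \eqref{crit} give
\begin{equation}\label{taumb}
\tau_M(mb)=m_{[+]}b_{[+]}\oR b_{[-]}m_{[-]},
\end{equation}
and the case $M=B$ shows that $\mu$ is associative. By \eqref{M4} and \eqref{M3},
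\begin{align*}
\tau_{T(Y)}\big((y\oR g)b\big)&=(yb_{[+]}\oR b_{[-](1)}g_{(1)})\oR b_{[-](2)}g_{(2)}\\
&=(y\oR g_{(1)})b_{[+]}\oR b_{[-]}g_{(2)}=(\mu\oR\cG)\,\tau_{T(Y)\oR B}\big((y\oR g)\oR b\big).
\end{align*}
So $\mu$ is colinear by \eqref{crit}, and $T(Y)\in{}^\cG\cM_B$.

\emph{The adjunction.} The unit is $\tau_M\colon M\to T(M)$. It is $R$-bilinear by \eqref{M2}, colinear by \eqref{M4} and \eqref{crit}, and $B$-linear by \eqref{taumb}. The counit is $Y\oR\gve\colon T(Y)\to Y$, which is $B$-linear by the second equation of \eqref{M2}. The triangle identities read $m_{[+]}\gve(m_{[-]})=m$ and $y\gve(g_{(1)})\oR g_{(2)}=y\oR g$. Since the counit is surjective, $T$ is faithful.

\emph{The quotient.} Applying $\cG\oR\gve$ to the first equation of \eqref{M1} for $M=B$ gives $b_{[+]}b_{[-]}=t\gve(b)$. So the canonical surjection $Y\oR\cG\to Y\oB\cG$ sends $(y\oR g)b$ to $y\oB t\gve(b)g$, and thus factors through $\ol{T(Y)}$. On the other hand, the second equation of \eqref{M1} gives, modulo $T(Y)B^+$,
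\[
yb\oR g=(y\oR b_{(1)}g)b_{(2)}\equiv(y\oR b_{(1)}g)\gve(b_{(2)})=y\oR bg.
\]
Hence $y\oB g\mapsto\ol{y\oR g}$ is well defined, and it inverts the previous map.
\end{proof}

\subsection{The criterion for coideal subrings}

\begin{theorem}\label{thm:nec}
Let $\cG$ be reversible and left Hopf, and let $B$ be a left coideal subring. Then $\Phi_R\colon{}^\cG\cM_B\to{}^{\oG}\cM$ is
\begin{enumerate}
\item faithful if and only if $B\subseteq\cG$ is pure, and in that case it is fully faithful;
\item an equivalence if and only if $B\subseteq\cG$ is of effective descent.
\end{enumerate}
In particular, a normal left coideal subring is of effective descent if and only if it is pure.
\end{theorem}

\begin{proof}
Sufficiency is contained in Proposition~\ref{prop:adj} and Theorem~\ref{thm:suff}. If $\Phi_R$ is faithful, then so is $\Phi_RT$. By Lemma~\ref{lem:T}, $L=-\oB\cG$ is then faithful, which proves (i).

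Let $\Phi_R$ be an equivalence. Consider maps $f,f'\colon Y\to Y'$ in $\cM_B$, with equaliser $K$, such that $Lf,Lf'$ have a split equaliser. The right adjoint $T$ and the equivalence $\Phi_R$ preserve equalisers, so $\Phi_RT(K)$ is the equaliser of $\Phi_RTf$ and $\Phi_RTf'$ in ${}^{\oG}\cM$. By Lemma~\ref{lem:T}, the underlying pair in ${}_R\cM$ is $Lf,Lf'$ restricted along $t$, so it has a split equaliser. The forgetful functor ${}^{\oG}\cM\to{}_R\cM$ is comonadic and hence preserves the equalisers of such pairs. Thus $L(K)$ is the equaliser of $Lf$ and $Lf'$. Together with (i), this is Beck's criterion of \S\ref{sec:pure}.

The last assertion follows from (ii) and Theorem~\ref{thm:suff}\,(b).
\end{proof}

The next corollary identifies the cases that are covered by faithful flatness.

\begin{corollary}\label{cor:flat}
In the situation of Theorem~\ref{thm:nec}, let $\Phi_R$ be an equivalence and let $\cG_\ract$ be flat. Then $\cG$ is a faithfully flat left $B$-module if and only if $\oG_\ract$ is $R$-flat.
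\end{corollary}

\begin{proof}
If $\oG_\ract$ is flat, kernels of colinear maps are subcomodules, so monomorphisms in ${}^{\oG}\cM$ are injective. As $\Phi_RT$ preserves monomorphisms, $-\oB\cG$ is exact, and it is faithful by purity. Conversely, if $\cG$ is left $B$-flat, then $\cG\oR\oG\oR-$ is exact by \eqref{kappa}, and so is its direct summand $\oG\oR-$. (This direction is observed in \cite{KW}, before Lem.~4.17.)
\end{proof}

\subsection{The criterion for Hopf algebroid surjections}
Let $\pi\colon\cG\to\cH$ be a surjection of left bialgebroids. Define ${}^\cH_A\cM$ in the same way as ${}^{\oG}_A\cM$, with $\cG$ acting on $\cH$ through $\pi$. If $B=\cG^{\co\cH}$ is a left coideal subring, then $p\colon\oG\to\cH$ induces a corestriction functor $p_*\colon{}^{\oG}_A\cM\to{}^\cH_A\cM$. The functor considered in \cite{KW} is $p_*\Phi_B$.

\begin{theorem}[Takeuchi-Schneider equivalence for pure extensions]\label{thm:main}
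Let $\cG$ be reversible and left Hopf, and let $\pi\colon\cG\to\cH$ be a surjection of left bialgebroids over $R$ with Hopf kernel $B$. The following are equivalent:
\begin{enumerate}
\item $B$ is a left coideal subring and $p_*\Phi_B\colon{}^\cG_B\cM_B\to{}^\cH_B\cM$ is an equivalence;
\item $B\subseteq\cG$ is Hopf-Galois and pure;
\item $B\subseteq\cG$ is Hopf-Galois and of effective descent.
\end{enumerate}
In this case $\ker\pi=\cG B^+=B^+\cG$, and $p_*\Phi_A\colon{}^\cG_A\cM_B\to{}^\cH_A\cM$ is an equivalence with quasi-inverse $\cG\bx_\cH-$ for every left comodule algebra $A$.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii). Assume (ii), and put $\varphi(g)=\rho_\pi(g)-g\oR1=\chi_\pi(g\oB1-1\oB g)$. Since $\chi_\pi$ is a left $R$-linear bijection, Lemma~\ref{lem:pure}\,(i) for $Y=\cG\oR B$ shows that
\[
0\to\cG\oR B\to\cG\oR\cG\xrightarrow{\ \cG\oR\varphi\ }\cG\oR\cG\oR\cH
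\]
is exact. For $b\in B$ we have $(\cG\oR\varphi)\Delta(b)=(\Delta\oR\cH)\varphi(b)=0$, so $B$ is a left coideal subring. By Lemma~\ref{lem:ker}, $p$ is bijective and $B$ is normal. Theorem~\ref{thm:suff}\,(b) now gives (i) and the final assertion, and Theorem~\ref{thm:nec} gives (iii).

Assume (i). We first prove purity. Let $f$ be a morphism in ${}^\cG\cM_B$ with $\Phi_R(f)=0$. Then $B\oR f$ is a morphism in ${}^\cG_B\cM_B$ with $\Phi_B(B\oR f)=B\oR\Phi_R(f)=0$, and so $B\oR f=0$. The ring map $\gve|_B$ makes $R$ a direct summand of the right $R$-module $B$, whence $f=0$. So $\Phi_R$ is faithful, and $B\subseteq\cG$ is pure by Theorem~\ref{thm:nec}\,(i).

As $B$ is normal by Lemma~\ref{lem:ker}\,(iii), $\Phi_B$ is an equivalence by Theorem~\ref{thm:suff}\,(b). Hence $p_*\colon{}^{\oG}_B\cM\to{}^\cH_B\cM$ is an equivalence. Let $C$ be $\oG$ or $\cH$, so that $B^+C=0$. Any left $C$-comodule $N$ becomes an object of ${}^C_B\cM$ by $bn:=\gve(b)n$, because
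\[
b_{(1)}n_{(-1)}\oR\gve(b_{(2)})n_{(0)}=bn_{(-1)}\oR n_{(0)}=\lambda_N(\gve(b)n).
\]
This identifies ${}^C\cM$ with the full subcategory of objects killed by $B^+$. Since $p_*$ does not change the underlying $B$-modules, it restricts to an equivalence ${}^{\oG}\cM\to{}^\cH\cM$. For $N\in{}^{\oG}\cM$, the composite bijection
\[
\Hom^\cH(p_*N,p_*\oG)\cong\Hom^{\oG}(N,\oG)\cong\Hom_R(N,R)\cong\Hom^\cH(p_*N,\cH)
\]
is composition with $p$, as $p$ preserves the counit. Every $\cH$-comodule is isomorphic to some $p_*N$, so $p$ is bijective by the Yoneda lemma. By Lemma~\ref{lem:ker}\,(ii), $B\subseteq\cG$ is Hopf-Galois.
\end{proof}

\section{Differential calculi and examples}

\subsection{Woronowicz-Hermisson classification}
Let $B$ be a left coideal subring. As in \cite[\S3.1]{KW}, a \emph{left $\cG$-covariant first order differential calculus} on $B$ is an object $\Omega\in{}^\cG_B\cM_B$ with an $R$-bilinear colinear derivation $\dd\colon B\to\Omega$ such that $\Omega=B\,\dd B$. Isomorphisms of calculi are isomorphisms in ${}^\cG_B\cM_B$ that commute with the differentials. For $b\in B$, write $b^+=b-s\gve(b)$.

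\begin{theorem}\label{thm:calc}
Let $\cG$ be reversible, and let $B$ be a left coideal subring satisfying \textup{(a)} or \textup{(b)} of Theorem~\ref{thm:suff}. Then isomorphism classes of left $\cG$-covariant first order differential calculi on $B$ correspond bijectively to left ideals $I\subseteq B^+$ of $B$ such that
\begin{equation}\label{stable}
\ol{b_{(1)}}\oR[(b_{(2)})^+]=0\quad\text{in }\oG\oR(B^+/I)\quad\text{for all }b\in I.
\end{equation}
The ideal of $(\Omega,\dd)$ is $I=\{b\in B^+\mid\dd b\in\Omega B^+\}$, and the calculus of $I$ is
\[
\Omega=\cG\bx_{\oG}(B^+/I),\qquad\dd b=b_{(1)}\oR[(b_{(2)})^+].
\]
\end{theorem}

\begin{proof}
Let $\Omega_u$ be the kernel of the multiplication $B\oR B\to B$. It is a sub-bimodule, and it is the image of the idempotent $e(b\oR b')=b\oR b'-1\oR bb'$, which is a morphism in ${}^\cG\cM_B$. Hence $\Omega_u\in{}^\cG_B\cM_B$, and $\dd_ub=b\oR1-1\oR b$ makes it a covariant calculus. For any covariant calculus $(\Omega,\dd)$, the map $b\oR b'\mapsto(\dd b)b'$ restricts, by the Leibniz rule, to a surjective morphism $\Omega_u\to\Omega$ in ${}^\cG_B\cM_B$. It is the only morphism sending $\dd_ub$ to $\dd b$. Conversely, every surjective morphism out of $\Omega_u$ defines a covariant calculus. So we have to classify such morphisms up to isomorphism.

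In both ${}^\cG_B\cM_B$ and ${}^{\oG}_B\cM$, cokernels are formed on the underlying modules, so the epimorphisms are the surjective morphisms. By Theorem~\ref{thm:suff}, calculi therefore correspond to surjective morphisms out of $\ol{\Omega_u}$.

The map $b\oR b'\mapsto b\,s\gve(b')$ identifies $\ol{B\oR B}$ with $B$, equipped with left multiplication and the coaction $b\mapsto\ol{b_{(1)}}\oR b_{(2)}$. Under this identification, $e$ induces $b\mapsto b^+$. Thus $\ol{\Omega_u}\cong B^+$, with $\ol{\dd_ub}$ corresponding to $b^+$. Surjective morphisms out of $B^+$ are classified by their kernels, which are the left ideals satisfying \eqref{stable}. The formula for $I$ describes the kernel of $B^+\to\ol\Omega$, and that for $\dd$ results from $\eta_\Omega(\dd b)=b_{(1)}\oR\ol{\dd b_{(2)}}$.
\end{proof}

\begin{remark}
If $\oG_\ract$ is flat, \eqref{stable} says that $I$ is a subcomodule, and for principal homogeneous spaces one recovers \cite[Thm.~5.3]{KW}. If $B=\cG$, then $\oG=R$ and \eqref{stable} holds for every $I$. One then obtains the classification by left ideals in $\cG^+$ of \cite[Thm.~3.9]{KW}, for every reversible $\cG$. So the two theorems compared in \cite[Rem.~5.4]{KW} have a common generalisation.
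\end{remark}

\subsection{Examples and counterexamples}\label{sec:ex}
From now on, $\Bbbk$ is a field. Recall that $R\otimes R^{\mathrm{op}}$ is a left and right Hopf algebroid over $R$, with $s(r)=r\otimes1$, $t(r)=1\otimes r$, $\Delta(r\otimes r')=s(r)\oR t(r')$, and $\gve(r\otimes r')=rr'$.

\begin{example}[A homogeneous space that is not flat]
Let $R=\Bbbk[u,v]$ and $Q=\Bbbk[u^2,uv,v^2]$. Then $Q$ is a direct summand of the $Q$-module $R$. This module is not flat, since it has generic rank two and a three-dimensional fibre at the origin. Let $U$ be the enveloping algebra of the Lie algebra with basis $x,y$ and bracket $[x,y]=y$, so that $U/Uy=\Bbbk[x]$ is a quotient Hopf algebra. Consider the canonical surjection
\[
\pi\colon\ \cG=(R\otimes R)\otimes U\ \to\ \cH=(R\otimes_QR)\otimes\Bbbk[x]
\]
of bialgebroids over $R$. Here $\cG$ is left and right Hopf, and both ${}_\lact\cG$ and $\cG_\ract$ are free.

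Identify $\cG\oR\cH$ with $R\otimes(R\otimes_QR)\otimes U\otimes\Bbbk[x]$. An element $r\otimes r'\otimes w$ (summation understood) is coinvariant exactly if
\[
r\otimes(1\otimes_Qr')\otimes w_{(1)}\otimes\pi(w_{(2)})=r\otimes(r'\otimes_Q1)\otimes w\otimes1.
\]
Applying the counit of $\Bbbk[x]$ and a $Q$-linear retraction $R\to Q$ shows that it then lies in $R\otimes Q\otimes U$. Applying the multiplication $R\otimes_QR\to R$ shows that it lies in $R\otimes R\otimes\Bbbk[y]$, because $U\cong\Bbbk[y]\otimes\Bbbk[x]$ as a right $\Bbbk[x]$-comodule. It follows that
\[
B=R\otimes Q\otimes\Bbbk[y].
\]
The left ideal $\ker\pi$ is generated by $y$ and the elements $t(q)-s(q)$ for $q\in Q$, all of which lie in $B^+$. So $B\subseteq\cG$ is Hopf-Galois. The left $B$-module $\cG$ has the direct summand $R\otimes R\otimes\Bbbk[y]\cong B\otimes_QR$, which in turn has the direct summand $B$. Hence $B\subseteq\cG$ is pure, and Theorems~\ref{thm:main} and~\ref{thm:calc} apply.

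On the other hand, $B$ is free over $Q$, so $B\otimes_QR$ is not flat over $B$, and neither is $\cG$. Thus \cite[Thms.~4.19 \& 5.3]{KW} do not apply. Nor is $B\subseteq\cG$ pure as an inclusion of bimodules: tensoring it over $B\otimes B^{\mathrm{op}}$ with the commutative ring $B$ gives the map $B\to\cG/[B,\cG]$, which kills $y=xy-yx$.
\end{example}

\begin{example}[Arbitrary ring extensions]
Let $Q\subseteq R$ be any extension of nonzero algebras. Then $B=R\otimes Q^{\mathrm{op}}$ is a left coideal subring of $\cG=R\otimes R^{\mathrm{op}}$. The left $R$-module $B^+$ is generated by the elements $t(q)-s(q)$, so $\oG$ is the Sweedler coring $R\otimes_QR$. By faithfully flat descent along $\Bbbk\to R$, the functor $X\mapsto R\otimes X$ is a monoidal equivalence ${}_\Bbbk\cM\to{}^\cG\cM$, and it induces ${}_Q\cM\simeq{}^\cG\cM_B$. Since $\ol{R\otimes X}=R\otimes_QX$, the functor $\Phi_R$ becomes the comparison functor from left $Q$-modules to descent data for $Q\subseteq R$. The descent problem for every extension of algebras is thus an instance of the Takeuchi-Schneider problem. If $Q$ is central, then $B$ is normal, and Theorem~\ref{thm:suff}\,(b) recovers the theorem of Olivier and Joyal-Tierney for algebras over a field.
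\end{example}

\begin{example}[Independence of the two conditions]
Let $\cG=\Bbbk[a,b,c,d]/(ad-bc-1)$ be the coordinate ring of $\mathrm{SL}_2$, with $R=\Bbbk$. Restriction to the upper triangular matrices has Hopf kernel $\Bbbk$, which is pure but not Hopf-Galois. Restriction to the upper unitriangular matrices has Hopf kernel $B=\Bbbk[a,c]$. This extension is Hopf-Galois because $\ker\pi=(a-1,c)=\cG B^+$, but it is not pure because $(B/(a,c))\oB\cG=0$.
\end{example}

\begin{example}[Normality cannot be omitted]
For every finite-dimensional nonsemisimple Hopf algebra $B$, Skryabin constructed a Hopf algebra $\cG$ with invertible antipode that contains $B$ as a Hopf subalgebra and is not flat over it on either side \cite[Thm.~0.1 \& Lem.~1.2]{Sk2}. As noted in \cite[Cor.~1.4]{Sk2}, $B$ is self-injective and hence a direct summand of $\cG$ as a left module, so $B\subseteq\cG$ is pure. Therefore $\Phi_R$ is fully faithful, but by Corollary~\ref{cor:flat} it is not an equivalence. Thus Theorem~\ref{thm:suff}\,(b) fails without normality, and effective descent cannot be replaced by purity in Theorem~\ref{thm:nec}\,(ii).
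\end{example}

\end{document}
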